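\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
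\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity and nonexistence for periodic superlinear equations]{A Poincar\'e--Birkhoff theorem without time regularity, with multiplicity and nonexistence results for periodic superlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Poincar\'e--Birkhoff theorem for the successor map of a planar Hamiltonian system which is merely continuous in time. For the periodic superlinear equation $\ddot x+\lambda g(t,x)=0$ it gives two periodic solutions with each positive even number of zeros, for all $\lambda$ below a single threshold. We then show that a restriction on $\lambda$ cannot be avoided: there is a smooth superlinear $g$, increasing in $x$, for which every solution blows up within one period, for all $\lambda$ in a prescribed compact set. We also find the exact upper growth rate of $g$ at which this becomes possible. These results answer questions of Feltrin, Fonda and Sfecci, and of Gidoni.
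\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

Under a superlinear restoring force, a particle oscillates faster and faster as its amplitude grows. When the force is periodic in time, one expects this twist to produce infinitely many periodic motions. The difficulty is that solutions may blow up in finite time \cite{CoUl}, so that the Poincar\'e map need not be defined.

One way around it is to follow the solutions of a planar Hamiltonian system
\begin{equation}\label{HS}
\dot x=\partial_yH(t,x,y),\qquad -\dot y=\partial_xH(t,x,y)
\end{equation}
for a fixed number of turns, rather than for a fixed time. Write $z=(x,y)$ and
\begin{equation}\label{polar}
x=\sqrt{2\rho}\,\sin\theta,\qquad y=\sqrt{2\rho}\,\cos\theta .
\end{equation}
If a solution is at $(0,y_0)$ at time $t_0$, with $y_0>0$, and is at $(0,y_1)$ at the time $t_1$ when $\theta$ has increased by $2\pi$, the \emph{successor map} sends $(t_0,y_0)$ to $(t_1,y_1)$. Without uniqueness for Cauchy problems this map can be multivalued. Feltrin, Fonda and Sfecci \cite[Theorem~3.1]{FFS} proved a Poincar\'e--Birkhoff theorem for it when $H$ is coercive and of class $\cC^1$ in $(t,z)$. They asked whether differentiability in $t$ is needed.

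We show that it is not. In Section~\ref{section-2} we approximate the successor map by smooth area-preserving maps. In Section~\ref{section-3} we prove that these maps have two fixed points whose actions stay a definite distance apart, so that the multiplicity survives in the limit. Neither coercivity nor an equilibrium is required.

Sections~\ref{section-4} and~\ref{section-5} concern the equation
\begin{equation}\label{eq}
\ddot x+\lambda g(t,x)=0,\qquad\lambda>0,
\end{equation}
under the following assumption.
\begin{enumerate}[leftmargin=34pt,label=\textup{$(G)$}]
\item\label{G} The function $g\colon\R^2\to\R$ is continuous, $T$-periodic in $t$, and $g(t,x)/x\to+\infty$ as $|x|\to+\infty$, uniformly in $t$.
\end{enumerate}
By \cite[Theorem~5.1]{FFS}, there is a $kT$-periodic solution with $2m$ zeros per period when $\lambda$ is below a threshold $\lambda_{m,k}$, and there are two if $\partial_tg$ is continuous. This gives any prescribed finite number of periodic solutions for small $\lambda$. In Theorem~\ref{thm-mult} we obtain two solutions under \ref{G} alone, with a threshold independent of $m$.

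The statement one would most like to have is that \ref{G} yields infinitely many periodic solutions for \emph{every} $\lambda$. Theorem~\ref{thm-no}, our main result, shows that this is false: there may be no solution at all on an interval of length $T$. The two theorems give the following picture.

\begin{corollary}\label{cor-intro}
\leavevmode
\begin{enumerate}[leftmargin=26pt,label=\textup{(\alph*)}]
\item If \ref{G} holds, then \eqref{eq} has infinitely many $T$-periodic solutions for every sufficiently small $\lambda$. If $\partial_tg$ exists and is continuous, the same is true for every sufficiently large $\lambda$.
\item For every compact set $\Lambda\subset\oo{0,+\infty}$ there is $g\in\cC^\infty(\R^2)$ satisfying \ref{G} such that, for every $\lambda\in\Lambda$, equation \eqref{eq} has no periodic solution, of any period.
\item Let $\Omega\colon\co{1,+\infty}\to\oo{0,+\infty}$ be nondecreasing, and consider the bound
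\begin{equation}\label{growth}
|g(t,x)|\le|x|\,\Omega(|x|)^2,\quad\text{for all $t$ and all sufficiently large $|x|$.}
\end{equation}
If $\int_1^{\infty}\frac{\mathrm dr}{r\Omega(r)}=+\infty$, then \ref{G} and \eqref{growth} imply that \eqref{eq} has infinitely many $T$-periodic solutions for every $\lambda>0$. If the integral is finite, the function $g$ in \textup{(b)} can be chosen to satisfy \eqref{growth}.
\end{enumerate}
\end{corollary}

Thus the bound $|g|=O(|x|\log^p|x|)$ guarantees a periodic solution if and only if $p\le2$.

We now compare this with earlier work. When the superlinear term is autonomous, as in $\ddot x+g(x)=e(t)$, all solutions are global, and existence and multiplicity are classical; see \cite{BaBe,DiZa,FuLo,St}. The first half of (c) also rests on global existence and, apart from the lack of uniqueness, belongs to that tradition. For a time-dependent $g$, Jacobowitz \cite{Ja} and Hartman \cite{Ha77} found infinitely many periodic solutions when $x=0$ is an equilibrium; see also \cite{FoSf}.

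Gidoni \cite{Gi} proved, assuming uniqueness for Cauchy problems, that a $T$-periodic solution exists if the solutions through the origin can be continued over a period. Cagnetta and Gidoni \cite{CaGi} recently extended this to planar systems, keeping the continuability assumption. When $g$ is $\cC^1$ in $x$, one can deduce from \cite[Theorem~6]{Gi} the existence of infinitely many $T$-periodic solutions for small $\lambda$, though without the nodal information of Theorem~\ref{thm-mult}. Gidoni also showed that a variant of his assumption is necessary and sufficient for the existence of a $T$-periodic solution, and asked whether it always holds \cite[Remark~3]{Gi}. Theorem~\ref{thm-no} gives a negative answer, even for smooth convex Hamiltonians. In contrast, the blow-up example of Coffman and Ullrich \cite{CoUl} has an equilibrium.

\section{The successor map for Hamiltonians continuous in time}\label{section-2}

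In this section and the next, $H\colon\R\times\R^2\to\R$ is continuous and $T$-periodic in $t$, and $\nabla_zH$ exists and is continuous. We fix positive integers $m,k$ and numbers $0\le r_0<\alpha<\beta$. Our first assumption is
\begin{enumerate}[leftmargin=34pt,label=\textup{$(H_1)$}]
\item\label{H1} $\langle\nabla_zH(t,z),z\rangle>0$ whenever $|z|>r_0$.
\end{enumerate}
We consider \eqref{HS} only in the region $|z|>r_0$. If $\cH(t,\theta,\rho)$ denotes $H$ in the coordinates \eqref{polar}, the system reads
\begin{equation}\label{HS-polar}
\dot\theta=\partial_\rho\cH,\qquad-\dot\rho=\partial_\theta\cH,\qquad\text{on }\cU=\R^2\times\oo{r_0^2/2,+\infty},
\end{equation}
and $\partial_\rho\cH=\langle\nabla_zH,z\rangle/|z|^2>0$.

A solution \emph{issuing from} $(t_0,y_0)$, where $y_0>r_0$, is a noncontinuable solution of \eqref{HS-polar} with $\theta(t_0)=0$ and $\rho(t_0)=y_0^2/2$. Its \emph{return time} $\cT^m(t_0,y_0)$ is the instant at which $\theta=2\pi m$, or $+\infty$ if there is no such instant. When finite, it is the first component of the $m$-th iterate of the successor map. An inequality involving $\cT^m(t_0,y_0)$ is always meant for all the solutions issuing from $(t_0,y_0)$. Our second assumption is
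\begin{enumerate}[leftmargin=34pt,label=\textup{$(H_2)$}]
\item\label{H2} every solution issuing from a point $(t_0,y_0)\in\R\times[\alpha,\beta]$ has a finite return time or is defined at time $t_0+kT$.
\end{enumerate}

By \ref{H1}, $a(t):=H(t,0,\alpha)<b(t):=H(t,0,\beta)$. In the new time $t'=\int_0^t(b-a)$, system \eqref{HS} has the Hamiltonian $(H-a)/(b-a)$. The map $t\mapsto t'$ is an increasing $\cC^1$ diffeomorphism which conjugates the translation by $T$ to the translation by the new period $\int_0^T(b-a)$. It therefore preserves the assumptions and the conclusion of Theorem~\ref{thm-PB} below, and we may assume
\begin{equation}\label{normal}
H(t,0,\alpha)=0,\qquad H(t,0,\beta)=1,\qquad\text{for every $t\in\R$.}
\end{equation}

\subsection{Smooth approximations}\label{section-2.1}

\begin{lemma}\label{lem-approx}
There are functions $\cH_n\in\cC^\infty(\R^3)$, $T$-periodic in $t$ and $2\pi$-periodic in $\theta$, such that:
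\begin{enumerate}[leftmargin=26pt,label=\textup{(\roman*)}]
\item $(\cH_n,\partial_\theta\cH_n,\partial_\rho\cH_n)\to(\cH,\partial_\theta\cH,\partial_\rho\cH)$ uniformly on compact subsets of $\cU$;
\item $\partial_\rho\cH_n>0$ everywhere, and $\partial_\rho\cH_n=1$ for $|\rho|$ large, depending on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_n\ni\alpha^2/2$ be an increasing sequence of compact intervals exhausting $\oo{r_0^2/2,+\infty}$. Let $\chi_n\colon\R\to[0,1]$ be smooth, compactly supported in this half-line, and equal to $1$ on $I_n$. Convolving $\cH$ with a nonnegative mollifier of sufficiently small support, we get a smooth function $\cK_n$ on a neighbourhood of $\R^2\times\supp\chi_n$. It has the periodicities of $\cH$, satisfies $\partial_\rho\cK_n>0$, and is $1/n$-close to $\cH$ together with its derivatives in $\theta$ and $\rho$. The function
\[
\cH_n(t,\theta,\rho)=\cK_n(t,\theta,\alpha^2/2)+\int_{\alpha^2/2}^{\rho}\bigl[\chi_n(r)\,\partial_\rho\cK_n(t,\theta,r)+1-\chi_n(r)\bigr]\dd r
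\]
satisfies (ii) and equals $\cK_n$ for $\rho\in I_n$, which gives (i).
\end{proof}

As in \cite[Section~2.1]{FFS} and \cite[\S45]{Ar}, we now take the angle as the independent variable. Let $\Psi_n(\vartheta,\tau,\cdot)\colon\R\to\R$ be the inverse of $\cH_n(\tau,\vartheta,\cdot)$. The function $\Psi_n$ is smooth and periodic in $\vartheta$ and $\tau$, and $\partial_h\Psi_n=1$ for $|h|$ large. Hence its first and second derivatives are bounded. Along a solution of the system with Hamiltonian $\cH_n$, regard the time $\tau$ and the energy $h=\cH_n$ as functions of the angle $\vartheta$. Then $\tau'=1/\partial_\rho\cH_n$ and $h'=\partial_t\cH_n/\partial_\rho\cH_n$, that is,
\begin{equation}\label{HS-Psi}
\tau'=\partial_h\Psi_n(\vartheta,\tau,h),\qquad-h'=\partial_\tau\Psi_n(\vartheta,\tau,h).
\end{equation}
For the solution of \eqref{HS-Psi} with $(\tau(0),h(0))=w\in\R^2$ we set
\[
\cP_n(w)=\bigl(\tau(2\pi m),h(2\pi m)\bigr),\qquad D_n(w)=\tau(2\pi m)-\tau(0)-kT,
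\]
and we define its action by
\begin{equation}\label{action}
\cA_n(w)=\int_0^{2\pi m}(h\tau'-\Psi_n)\dd\vartheta=\int_{\tau(0)}^{\tau(2\pi m)}(\cH_n-\rho\,\partial_\rho\cH_n)\dd t .
\end{equation}
The functions $\cP_n(w)-w$, $D_n(w)$ and $\cA_n(w)$ are $T$-periodic in the first component of $w$, and $D_n$ is bounded.

\subsection{Passing to the limit}\label{section-2.2}

We use Kamke's theorem \cite[Chapter~II, Theorem~3.2]{HaBook}. Suppose that continuous vector fields converge locally uniformly on an open set, and that the initial data converge to a point of that set. Then a subsequence of the corresponding noncontinuable solutions converges to a noncontinuable solution of the limit problem, uniformly on the compact subsets of its open interval of existence.

\begin{proposition}\label{prop-limit}
Assume \ref{H1}, \ref{H2} and \eqref{normal}. Let $n_j\to\infty$ and $w_j\to(t_0,h_0)\in\R\times[0,1]$, and define $y_0\in[\alpha,\beta]$ by $H(t_0,0,y_0)=h_0$. Then there is a solution $z$ issuing from $(t_0,y_0)$, with return time $t_1$, such that the following holds along a subsequence. If $t_1=+\infty$, then $\liminf D_{n_j}(w_j)>0$. If $t_1<+\infty$, then
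\[
\cP_{n_j}(w_j)\to\bigl(t_1,H(t_1,z(t_1))\bigr),\qquad
\cA_{n_j}(w_j)\to\int_{t_0}^{t_1}\Bigl(H(t,z)-\tfrac12\langle\nabla_zH(t,z),z\rangle\Bigr)\dd t .
\]
\end{proposition}

\begin{proof}
Since $\cH$ and $\cH_n$ are strictly increasing in $\rho$, Lemma~\ref{lem-approx} shows that the initial values $\rho_j=\Psi_{n_j}(0,w_j)$ converge to $y_0^2/2$. Let $z$ be the limit solution provided by Kamke's theorem on $\cU$.

If $t_1=+\infty$, then by \ref{H2} this solution is defined, with $\theta<2\pi m$, at some time $\bar t>t_0+kT$. So, for large $j$, the approximating solutions reach the angle $2\pi m$ after time $\bar t$.

If $t_1<+\infty$, the convergence is uniform on a neighbourhood of $[t_0,t_1]$. As $\dot\theta>0$, the instants at which the approximating solutions reach the angle $2\pi m$ converge to $t_1$. Both limits now follow from Lemma~\ref{lem-approx}(i) and \eqref{action}.
\end{proof}

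\section{A Poincar\'e--Birkhoff theorem without time regularity}\label{section-3}

An \emph{$(m,k)$-solution} is a $kT$-periodic solution of \eqref{HS} which lies in $|z|>r_0$ and whose angle increases by $2\pi m$ over $[0,kT]$. We say that it \emph{crosses at time $t$} if $x(t)=0$ and $\alpha<y(t)<\beta$. Two solutions are \emph{geometrically distinct} if $z^{(1)}(\cdot)\ne z^{(2)}(\cdot+jT)$ for every $j\in\Z$.

\begin{theorem}\label{thm-PB}
Let $H$ be continuous and $T$-periodic in $t$, with $\nabla_zH$ continuous. Assume \ref{H1}, \ref{H2} and
\begin{equation}\label{twist}
\cT^m(t_0,\alpha)-t_0>kT>\cT^m(t_0,\beta)-t_0,\quad\text{for every $t_0\in\R$.}
\end{equation}
Then \eqref{HS} has two geometrically distinct $(m,k)$-solutions, each of which crosses at some time in $\co{0,T}$.
\end{theorem}

\begin{remark}
In \cite[Theorem~3.1]{FFS} one has $r_0=0$ and all return times are finite, so that \ref{H2} holds. That result is thus contained in Theorem~\ref{thm-PB}.\hfill$\lhd$
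\end{remark}

The proof relies on a lower bound for the difference between the actions of two fixed points. To get it we combine the broken trajectories of Chaperon \cite{Ch}, a penalization outside the annulus in the spirit of Fonda and Ure\~na \cite{FoUr}, and bounded gradient lines as in Conley and Zehnder \cite{CoZe}.

\begin{lemma}\label{lem-gap}
Fix $n$, $t^*\in\R$ and $\eps>0$. Suppose that
\begin{gather}
D_n(\tau,0)>0>D_n(\tau,1),\quad\text{for every $\tau\in\R$,}\label{twist-n}\\
|\cP_n(w)-w-(kT,0)|\ge\eps,\quad\text{for every $w\in[t^*-\eps,t^*+\eps]\times[0,1]$.}\label{gap-n}
\end{gather}
Then there are $w^\pm\in[0,T]\times[0,1]$ with $\cP_n(w^\pm)=w^\pm+(kT,0)$ and $\cA_n(w^-)-\cA_n(w^+)\ge\eps^2/2$.
\end{lemma}

\begin{proof}
We drop the index $n$.

\smallskip
\noindent\emph{Step 1. A finite-dimensional action.}
Divide $[0,2\pi m]$ into consecutive intervals $J_0,\dots,J_{\nu-1}$, with $\nu\ge2$. Take them so short that the flow map $(\tau,h)\mapsto(\tilde\tau,\tilde h)$ of \eqref{HS-Psi} across each of them satisfies $\partial\tilde\tau/\partial\tau\ge1/2$ on $\R^2$. Then every pair $(h,\tilde\tau)\in\R^2$ determines exactly one solution on $J_i$, which depends smoothly on the pair. Its action $A_i=\int_{J_i}(h\tau'-\Psi)\dd\vartheta$ satisfies $\mathrm dA_i=\tilde h\dd\tilde\tau-h\dd\tau$, by \eqref{HS-Psi}. Hence $S_i(h,\tilde\tau):=h(\tilde\tau-\tau)-A_i$ is $T$-periodic in $\tilde\tau$ and has the bounded derivatives
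\[
\partial_hS_i=\tilde\tau-\tau,\qquad\partial_{\tilde\tau}S_i=h-\tilde h .
\]

By \eqref{twist-n} there is $\delta>0$ such that $D>0$ on $\R\times[-\delta,0]$ and $D<0$ on $\R\times[1,1+\delta]$. Take $M>\sup|D|/\delta$ and put $V(h)=\frac M2\dist(h,[0,1])^2$. Then
\begin{equation}\label{penal}
D(\tau,h)=V'(h)\quad\Longrightarrow\quad0<h<1 .
\end{equation}
With the convention $\tau_\nu=\tau_0+kT$, define a $\cC^1$ function of $(\tau_i,h_i)_{0\le i<\nu}$ by
\[
\cF=V(h_0)+\sum_{i=0}^{\nu-1}\bigl[h_i(\tau_{i+1}-\tau_i)-S_i(h_i,\tau_{i+1})\bigr].
\]
Let the solution on $J_i$ determined by $(h_i,\tau_{i+1})$ go from $(\hat\tau_i,h_i)$ to $(\tau_{i+1},\hat h_{i+1})$. Then
\begin{align*}
\partial_{h_i}\cF&=\hat\tau_i-\tau_i,&\partial_{\tau_i}\cF&=\hat h_i-h_i\qquad(1\le i<\nu),\\
\partial_{h_0}\cF&=\hat\tau_0-\tau_0+V'(h_0),&\partial_{\tau_0}\cF&=\hat h_\nu-h_0 .
\end{align*}
We pass to the coordinates $s=\tau_0$ and $\xi=(h_0,\dots,h_{\nu-1},\sigma_1,\dots,\sigma_{\nu-1})$, where $\sigma_i=\tau_i-\tau_0$. In these coordinates
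\[
\cF(s,\xi)=Q(\xi)+B(s,\xi),\qquad Q(\xi)=\frac M2h_0^2+\sum_{i=1}^{\nu-1}\sigma_i(h_{i-1}-h_i).
\]
The quadratic form $Q$ is nondegenerate, while $B$ is $T$-periodic in $s$ and has bounded gradient.

Suppose that $\nabla_\xi\cF=0$ at some point. Then the $\nu$ pieces form a single solution, and $D(\hat\tau_0,h_0)=s-\hat\tau_0=V'(h_0)$. By \eqref{penal} we get $0<h_0<1$, so that $\hat\tau_0=s$ and
\begin{equation}\label{fibre}
\cP(s,h_0)=(s+kT,\,h_0+\partial_s\cF),\qquad\cF=\cA(s,h_0).
\end{equation}
It is therefore enough to find two critical values of $\cF$ at distance at least $\eps^2/2$.

\smallskip
\noindent\emph{Step 2. A gradient line through $s=t^*$.}
Let $\Sigma$ be the strip $\{|s-t^*|\le\eps\}$. By \eqref{gap-n} and \eqref{fibre}, $\nabla_\xi\cF$ does not vanish on the closed set $\Sigma\cap\{|\partial_s\cF|\le\eps/2\}$. Since $|\nabla_\xi\cF|\to+\infty$ as $|\xi|\to+\infty$, we have $|\nabla_\xi\cF|\ge\kappa$ on this set, for some $\kappa>0$. Put $\eta=4\kappa^2/\eps^2$. Treating separately the cases $|\partial_s\cF|\le\eps/2$ and $|\partial_s\cF|>\eps/2$, we find
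\begin{equation}\label{Gamma}
\Gamma:=\eta\,(\partial_s\cF)^2+|\nabla_\xi\cF|^2\ge\max\Bigl\{\kappa^2,\frac\eps2\,\eta\,|\partial_s\cF|\Bigr\}\quad\text{in $\Sigma$.}
\end{equation}

We claim that the system
\[
s'=-\eta\,\partial_s\cF,\qquad\xi'=-\nabla_\xi\cF
\]
has a solution on $\R$ with $s(0)=t^*$ and $\xi$ bounded. The linear map $\nabla Q$ is symmetric and invertible. So, for each bounded continuous $f$, the equation $\xi'=-\nabla Q(\xi)-f$ has a unique bounded solution $\mathcal Gf$, given by convolution with an exponentially decaying kernel. The operator
\[
(s,\xi)\longmapsto\Bigl(t^*-\eta\int_0^{\,\cdot}\partial_sB(s,\xi),\ \mathcal G\nabla_\xi B(s,\xi)\Bigr)
\]
is continuous on $\cC(\R,\R^{2\nu})$ with the topology of locally uniform convergence. Its image consists of equi-Lipschitz functions which are uniformly bounded at $0$, hence it is relatively compact. The Schauder--Tychonoff theorem gives a fixed point, which proves the claim.

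Along this solution $\cF$ is bounded and has derivative $-\Gamma$. Thus $\Gamma$ is integrable along it, and $\cF$ has limits $c^\pm$ at $\pm\infty$. These are critical values, because $\Gamma\to0$ along suitable sequences of times tending to $\pm\infty$, $\xi$ is bounded, and $\cF$ is periodic in $s$. By \eqref{Gamma} the solution leaves $\Sigma$ at some positive time, and until then $\Gamma\ge\frac\eps2|s'|$. Therefore $c^--c^+\ge\eps^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PB}]
We assume \eqref{normal}. It suffices to find two geometrically distinct $(m,k)$-solutions that cross at some time, since they can then be translated by multiples of $T$.

An $(m,k)$-solution and its translates by multiples of $T$ cross at only countably many times. So we are done if, for every $t^*\in\R$, some $(m,k)$-solution crosses at time $t^*$. Otherwise, fix $t^*$ at which none of them crosses.

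Condition \eqref{twist-n} holds for large $n$. Indeed, if it failed for infinitely many $n$, at points $\tau\in[0,T]$, Proposition~\ref{prop-limit} would give a solution violating \eqref{twist}.

Next, suppose that
\begin{equation}\label{almost}
n_j\to\infty,\qquad w_j\to(t_0,h_0)\in\R\times[0,1],\qquad\cP_{n_j}(w_j)-w_j\to(kT,0).
\end{equation}
The solution $z$ of Proposition~\ref{prop-limit} then has $t_1=t_0+kT$ and $H(t_1,z(t_1))=h_0$. Since $H(t_0,0,\cdot)$ is strictly increasing on $\oo{r_0,+\infty}$, we get $z(t_1)=z(t_0)$. Moreover $y_0\notin\{\alpha,\beta\}$, by \eqref{twist}. The periodic extension of $z|_{[t_0,t_1]}$ is thus an $(m,k)$-solution which crosses at time $t_0$.

In particular, \eqref{almost} cannot occur with $t_0=t^*$. Consequently there is $\eps>0$ such that \eqref{gap-n} holds for all large $n$. Let $w_n^\pm$ be the points given by Lemma~\ref{lem-gap}. Along a subsequence, both $w_n^+$ and $w_n^-$ satisfy \eqref{almost}. They produce two $(m,k)$-solutions, each crossing at some time, whose actions
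\[
\int_0^{kT}\Bigl(H(t,z)-\tfrac12\langle\nabla_zH(t,z),z\rangle\Bigr)\dd t
\]
differ by at least $\eps^2/2$. This integral does not change when $z$ is translated by $T$, so the two solutions are geometrically distinct.
\end{proof}

\section{Multiplicity for a superlinear differential equation}\label{section-4}

We return to equation \eqref{eq} and consider the following property.
\begin{enumerate}[leftmargin=46pt,label=\textup{$(P_{m,k})$}]
\item\label{P} There are two geometrically distinct $kT$-periodic solutions, each having exactly $2m$ zeros in $\co{0,kT}$, all of them simple.
\end{enumerate}

\begin{theorem}\label{thm-mult}
Assume \ref{G}.
\begin{enumerate}[leftmargin=26pt,label=\textup{(\roman*)}]
\item There is $\lambda_*>0$ such that \ref{P} holds for all $m,k\ge1$ and all $\lambda\in\oc{0,\lambda_*/k^2}$.
\item Let $\partial_tg$ exist and be continuous. For every $k$ there is $\lambda_k^*$ such that, for each $\lambda\ge\lambda_k^*$, \ref{P} holds for all sufficiently large $m$.
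\item Let \eqref{growth} hold, with $\Omega$ nondecreasing and $\int_1^\infty\frac{\mathrm dr}{r\Omega(r)}=+\infty$. For every $k$ and every $\lambda>0$, \ref{P} holds for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
The order $k^{-2}$ in (i) is optimal. For $g(t,x)=x+x^3$, consecutive zeros of a nontrivial solution are at most $\pi/\sqrt\lambda$ apart, by Sturm comparison. Hence $(P_{1,k})$ forces $\lambda\le4\pi^2/(kT)^2$.\hfill$\lhd$
\end{remark}

\noindent\emph{Proof of Theorem~\ref{thm-mult}.}
We write \eqref{eq} as
\begin{equation}\label{sys}
\dot x=\sqrt\lambda\,y,\qquad-\dot y=\sqrt\lambda\,g(t,x).
\end{equation}
This is \eqref{HS} with $H=\sqrt\lambda\,E$, where $E(t,z)=\frac12y^2+\int_0^xg(t,u)\dd u$. By \ref{G}, for every $\omega\ge1$ there is $C_\omega>0$ such that $xg(t,x)\ge\omega^2x^2-C_\omega$ everywhere. Therefore
\begin{equation}\label{angvel}
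\dot\theta=\sqrt\lambda\,\frac{y^2+xg(t,x)}{|z|^2}\ge\frac{\sqrt\lambda}2\,(\cos^2\theta+\omega^2\sin^2\theta),\quad\text{when $|z|^2\ge2C_\omega$.}
\end{equation}
In particular \ref{H1} holds with $r_0=\sqrt{2C_1}$, for every $\lambda$. We first reduce \ref{P} to a condition in which $m$ plays no role, and then check that condition in the three cases.

\medskip
\noindent\emph{Step 1. A sufficient condition.}

\begin{proposition}\label{prop-crit}
Fix $\lambda$ and $k$. Suppose that there are $R>\alpha>r_0$ such that every solution $z\colon[t_0,t_1]\to\R^2$ of \eqref{sys}, with $t_1\le t_0+kT$ and $z(t_0)=(0,y_0)$, satisfies
\begin{equation}\label{crit}
\min|z|>r_0\ \text{ if $y_0\ge\alpha$,}\qquad\max|z|\le R\ \text{ if $y_0=\alpha$.}
\end{equation}
Let $\Theta$ be the maximum of $(y^2+xg(t,x))/|z|^2$ for $t\in\R$ and $r_0\le|z|\le R$. Then \ref{P} holds whenever $2\pi m>\sqrt\lambda\,kT\Theta$.
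\end{proposition}

\begin{proof}
Fix such an $m$. We claim that for every $Y>0$ there is $Y'>0$ with the following property. If a solution is defined on an interval $I$ of length at most $kT$, if $x$ has at most $2m+1$ zeros in $I$, and if $|z(\bar t\,)|\le Y$ for some $\bar t\in I$, then $|z|\le Y'$ on $I$.

By induction on the number of zeros, it suffices to prove this when $x$ does not change sign, say $x\ge0$. Since $g$ is bounded below for $x\ge0$, we have $\ddot x\le C$ for some $C>0$. Taylor's formula at $\bar t$ gives $0\le x\le Y+\sqrt\lambda\,YkT+C(kT)^2/2$ on $I$. This bounds $|\ddot x|$, and then $|\dot x|$, which proves the claim.

Now take a solution issuing from $(t_0,y_0)$, with $y_0\ge\alpha$. Let $I$ be the interval of those $t\in[t_0,t_0+kT]$ at which it is defined and $\theta(t)\le2\pi m$. By the claim, $z$ is bounded on $I$. So it has a limit at $\sup I$, which lies in $|z|>r_0$ by \eqref{crit}. Hence the solution is defined beyond $\sup I$, and
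\[
I=\bigl[t_0,\min\{\cT^m(t_0,y_0),\,t_0+kT\}\bigr].
\]
This proves \ref{H2}, for any $\beta>\alpha$.

If $y_0=\alpha$, then $\theta\le\sqrt\lambda\,kT\Theta<2\pi m$ on $I$, which gives the first inequality in \eqref{twist}. For the second, choose $\omega\ge1$ with $\omega\sqrt\lambda\,kT>4\pi m$, put $Y=\sqrt{2C_\omega}$, and take $\beta>\max\{\alpha,Y'\}$. If $y_0=\beta$, the claim shows that $|z|>Y$ on $I$. By \eqref{angvel}, the length of $I$ is at most
\[
\frac2{\sqrt\lambda}\int_0^{2\pi m}\frac{\mathrm d\theta}{\cos^2\theta+\omega^2\sin^2\theta}=\frac{4\pi m}{\omega\sqrt\lambda}<kT .
\]
Theorem~\ref{thm-PB} thus applies. Along an $(m,k)$-solution we have $\dot\theta>0$ and $z\ne0$, so $x$ has exactly $2m$ zeros in $\co{0,kT}$, and they are simple.
\end{proof}

\noindent\emph{Step 2. Small values of $\lambda$.}
Take $\alpha=r_0+1$ and $R=r_0+2$. There is $K>0$, independent of $\lambda$, such that $|\dot z|\le\sqrt\lambda\,K$ when $|z|\le R$. Going from the circle $|z|=\alpha$ to either $|z|=r_0$ or $|z|=R$ then takes a time at least $1/(\sqrt\lambda\,K)$. Choose $\lambda_*>0$ with $\sqrt{\lambda_*}\,T<\min\{1/K,2\pi/\Theta\}$. For $\lambda\le\lambda_*/k^2$, Proposition~\ref{prop-crit} applies to every $m\ge1$. This proves (i).

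\medskip
\noindent\emph{Step 3. Large values of $\lambda$.}
Here $E$ is of class $\cC^1$, and we use the adiabatic invariance of the area (cf.~\cite[\S52]{Ar}). Fix $h_0>\max\{E(t,z):t\in\R,\ |z|\le r_0\}$. For $h\ge h_0$, the level set $\{E(\tau,\cdot)=h\}$ is a graph $\rho=\Psi(\vartheta,\tau,h)$, where $\Psi$ is of class $\cC^1$, periodic in $\vartheta$ and $\tau$, and $\partial_h\Psi>0$. The enclosed area
\[
\cJ(\tau,h)=\int_0^{2\pi}\Psi(\vartheta,\tau,h)\dd\vartheta
\]
tends to $+\infty$ with $h$, uniformly in $\tau$. Choose $h_2>h_1>h_0$ such that
\begin{equation}\label{levels}
\min_\tau\cJ(\tau,h_{i+1})\ge\max_\tau\cJ(\tau,h_i)+1,\qquad i=0,1 .
\end{equation}

Put $\eps=\lambda^{-1/2}$, and consider an arc of a solution, of duration at most $kT$, along which $h=E(t,z(t))$ stays in $[h_0,h_2]$. The computation leading to \eqref{HS-Psi} gives
\[
\tau'=\eps\,\partial_h\Psi,\qquad-h'=\eps\,\partial_\tau\Psi .
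\]
On $\R^2\times[h_0,h_2]$ these derivatives of $\Psi$ are bounded and uniformly continuous, and $\partial_h\Psi$ has a positive minimum. The following estimates are thus uniform over all such arcs as $\eps\to0$. A full turn starting from $(\tau,h)$ changes this pair by
\[
\eps\bigl(\partial_h\cJ(\tau,h),-\partial_\tau\cJ(\tau,h)\bigr)+o(\eps),
\]
and hence changes $\cJ$ by $o(\eps)$. An incomplete turn changes $\cJ$ by $O(\eps)$. The arc contains $O(1/\eps)$ turns, so the total change of $\cJ$ is $o(1)$.

By \eqref{levels}, when $\lambda$ is large no solution can go from the level $E=h_1$ to either $E=h_0$ or $E=h_2$ within time $kT$. Then \eqref{crit} holds with $\alpha=\sqrt{2h_1}$ and any $R>\alpha$ such that $E\le h_2$ implies $|z|\le R$. This proves (ii).

\medskip
\noindent\emph{Step 4. Slowly growing nonlinearities.}
Put $\Omega_j=\Omega(2^j)$ and $\cR_j=\{|x|\le2^j,\ |y|\le2^j\Omega_j\}$. For large $j$, by \eqref{growth}, in $\cR_{j+1}$ we have
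\[
|\dot x|\le\sqrt\lambda\,2^{j+1}\Omega_{j+1},\qquad|\dot y|\le\sqrt\lambda\,2^{j+1}\Omega_{j+1}^2 .
\]
When a solution travels between $\partial\cR_j$ and $\partial\cR_{j+1}$, in either direction, $x$ varies by at least $2^j$ or $y$ varies by at least $2^j\Omega_{j+1}$. This takes a time at least $1/(2\sqrt\lambda\,\Omega_{j+1})$. The assumption on $\Omega$ says that $\sum_j1/\Omega_j=+\infty$. So \eqref{crit} holds if we choose first $\alpha$ and then $R$ large enough. This proves (iii).\qed

\section{A superlinear differential equation without periodic solutions}\label{section-5}

We now show that Theorem~\ref{thm-mult} cannot be extended to intermediate values of $\lambda$, and that the integral condition in (iii) is sharp.

\begin{theorem}\label{thm-no}
Let $T>0$, let $\Lambda\subset\oo{0,+\infty}$ be a nonempty compact set, and let $\Omega\colon\co{1,+\infty}\to\oo{0,+\infty}$ be nondecreasing, with $\int_1^\infty\frac{\mathrm dr}{r\Omega(r)}<+\infty$. There are $c>0$ and $g\in\cC^\infty(\R^2)$, $T$-periodic in $t$, such that $\partial_xg>0$ everywhere,
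\begin{equation}\label{two-sided}
c\log^2|x|\le\frac{g(t,x)}x\le\Omega(|x|)^2,\quad\text{for all $t$ and all sufficiently large $|x|$,}
\end{equation}
and, for every $\lambda\in\Lambda$, equation \eqref{eq} has no solution defined on a closed interval of length $T$.
\end{theorem}

Corollary~\ref{cor-intro} follows from Theorems~\ref{thm-mult} and~\ref{thm-no}. Note that, for this $g$ and $\lambda\in\Lambda$, no boundary value problem on $[0,T]$ is solvable, whatever the boundary conditions.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm-no}.}
We start from a resonant equation with no nontrivial bounded solution. We then build $g$ so that, wherever a certain weighted amplitude is large, equation \eqref{eq} is close to a rescaled copy of that model. The weight vanishes at the ends of a time interval. A solution on the whole interval would have an interior maximum of the weighted amplitude, and rescaling at that point would produce a bounded solution of the model. This last step follows the rescaling method of Gidas and Spruck \cite{GiSp}.

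\medskip
\noindent\emph{Step 1. The model equation.}
The obstruction is an orthogonality relation of the kind familiar from resonance problems \cite{LaLe}.

\begin{lemma}\label{lem-Liouville}
Let $\delta\ge0$ and $\sigma_0\in\R$. If $u\colon\R\to\R$ is a bounded solution of
\begin{equation}\label{model}
u''+u+\tfrac12\sqrt{\delta^2+u^2}\,\cos(\sigma+\sigma_0)=0,
\end{equation}
then $\delta=0$ and $u\equiv0$.
\end{lemma}

\begin{proof}
We may take $\sigma_0=0$. Since $u$ and $u''$ are bounded, so is $u'$. Put $v=\sqrt{\delta^2+u^2}$. The function $W=u'\cos\sigma+u\sin\sigma$ is bounded and
\[
W'=(u''+u)\cos\sigma=-\tfrac12\,v\cos^2\sigma .
\]
Hence $\int_\R v\cos^2\sigma\dd\sigma<+\infty$. The function $v$ is Lipschitz continuous, and the integrals of $\cos^2\sigma$ over intervals of a given length have a positive lower bound. It follows that $v\to0$ at $\pm\infty$. Then $u$ and $u''$ tend to $0$, and so does $u'$. Thus $W(\pm\infty)=0$, which gives $\int_\R v\cos^2\sigma\dd\sigma=0$ and $v\equiv0$.
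\end{proof}

\noindent\emph{Step 2. A singular change of time.}

\begin{lemma}\label{lem-S}
One has $\log r=o(\Omega(r))$ as $r\to+\infty$. Moreover, there is an increasing $\cC^\infty$ diffeomorphism $S\colon\oo{0,1}\to\R$ such that $q=1/S'$ satisfies
\begin{equation}\label{q}
|q'(t)|\le1,\qquad q(t)\le\min\{t,1-t\},
\end{equation}
and
\begin{equation}\label{S-growth}
\max\{S'(t):|S(t)|\le\log r+2\}=o(\Omega(r)),\quad\text{as $r\to+\infty$.}
\end{equation}
\end{lemma}

For example, if $\Omega(r)=(1+\log r)^3$, one can take $S(t)=-\cot(\pi t)$.

\begin{proof}
The function $f_0(s)=1/\Omega(e^{|s|})$ is integrable on $\R$ and nonincreasing in $|s|$. Hence $sf_0(s)\to0$ at infinity, which is the first assertion.

For $j\ge1$, choose $s_j\ge1$ so large that $f_j=\min\{f_0,f_0(s_j)\}$ has integral at most $2^{-j}$. Then $f_j\le2^{-j}$, and $f_j=f_0$ for $|s|\ge s_j$. So $F=\sum_{j\ge1}f_j$ is bounded, integrable and nonincreasing in $|s|$, and $F/f_0\to+\infty$ as $|s|\to+\infty$.

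Let $f$ be the convolution of $F$ with $1/\cosh$, normalized so that $\int_\R f=1$. It is smooth and positive, and $|f'|\le f$; in particular $f(\pm\infty)=0$. By the monotonicity of $F$, the ratio $f/F$ has a positive lower bound for $|s|\ge1$. Therefore $1/f(s)=o(\Omega(e^{|s|}))$.

Let $S$ be the inverse of $s\mapsto\int_{-\infty}^sf$. Then $q=f(S)$ tends to $0$ at both endpoints and $q'=f'(S)/f(S)$, which gives \eqref{q}. Since $\Omega$ is nondecreasing and unbounded, the maximum of $1/f$ on $|s|\le\log r$ is $o(\Omega(r))$. Replacing $\log r$ by $\log r+2$ multiplies this maximum by at most $e^2$, and \eqref{S-growth} follows.
\end{proof}

\noindent\emph{Step 3. The building block.}
Let $b=\max\Lambda$. Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $\oc{-\infty,0}$, $\chi=1$ on $\co{3,+\infty}$, and $0\le\chi'\le\frac12$. Given an integer $N\ge3$, we define, for $t\in\oo{0,1}$ and $x\in\R$,
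\begin{gather*}
\br x=\sqrt{N^2+x^2},\qquad\ell(x)=\frac{\log\br x}N,\qquad\zeta(t,x)=\log\frac{\br x}{\cosh S(t)},\\
\Phi(t,x)=NS(t)+t\,\ell(x),\qquad\omega(t,x)=\partial_t\Phi(t,x)=NS'(t)+\ell(x).
\end{gather*}
Here $\zeta$ is the logarithm of the weighted amplitude, $\Phi$ is a phase and $\omega$ is its frequency. We have $\omega>\ell>0$ and, by \eqref{q}, $\omega\ge2N$. For $\mu\in\Lambda$ we set
\begin{equation}\label{block}
g_{N,\mu}(t,x)=a(t,x)\Bigl(x+\tfrac12\,\chi(\zeta-3)\,\br x\cos\Phi\Bigr),\qquad
a=\bigl(1-\chi(\zeta)\bigr)\frac{\ell^2}b+\chi(\zeta)\,\frac{\omega^2}\mu .
\end{equation}
Note that $\ell^2/b\le a\le\omega^2/\mu$. If $x$ stays in a bounded set and $t$ is close to $0$ or $1$, then $\zeta\le0$ and
\begin{equation}\label{ends}
g_{N,\mu}(t,x)=\ell(x)^2x/b .
\end{equation}
Thus $g_{N,\mu}$ extends smoothly to $[0,1]\times\R$.

\begin{proposition}\label{prop-block}
For fixed $N$ and $\mu$, one has $\partial_xg_{N,\mu}>0$ on $[0,1]\times\R$. Moreover, the ratio $g_{N,\mu}(t,x)/x$ is at least $\log^2|x|/(4bN^2)$ for $|x|\ge N$, and it is $o(\Omega(|x|)^2)$ as $|x|\to+\infty$, uniformly in $t$.
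\end{proposition}

\begin{proof}
The functions $\ell$, $\omega$ and $\zeta$ increase with $|x|$, and $\omega^2/\mu\ge\ell^2/b$. So $a$ is nondecreasing in $|x|$, and $\partial_x(ax)\ge a>0$. The remaining term $g_{N,\mu}-ax$ is supported in $\{\zeta\ge3\}$, where $a=\omega^2/\mu$. There, the $x$-derivatives of $\br x$, $\zeta$, $\omega$ and $\Phi$ are bounded in absolute value by $1$, $1/\br x$, $1/(N\br x)$ and $1/(N\br x)$, respectively. Hence
\[
|\partial_x(g_{N,\mu}-ax)|\le\frac a2\Bigl(1+\frac12+\frac2{N\omega}+\frac1N\Bigr)<a,
\]
because $N\ge3$ and $\omega\ge2N$. This proves that $\partial_xg_{N,\mu}>0$.

Let now $|x|\ge N$. Then $\br x\le\sqrt2\,|x|$, so that $a/4\le g_{N,\mu}/x\le2a$. The lower bound follows from $a\ge\ell^2/b$. As for the upper bound, where $\zeta\le0$ we have $a=\ell^2/b$. Where $\zeta>0$ we have $\cosh S(t)<\sqrt2\,|x|$, hence $|S(t)|\le\log|x|+2$, while $a\le(NS'+\ell)^2/\mu$. In both cases Lemma~\ref{lem-S} gives $a=o(\Omega(|x|)^2)$, uniformly in $t$.
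\end{proof}

\noindent\emph{Step 4. No solution crosses the block.}

\begin{proposition}\label{prop-no}
There is $N\ge3$ such that, for all $\lambda,\mu\in\Lambda$ with $|\lambda-\mu|\le1/N$, the equation $\ddot x+\lambda g_{N,\mu}(t,x)=0$ has no solution defined on $[0,1]$.
\end{proposition}

\begin{proof}
Suppose not. Then for every $N\ge3$ there are $\lambda_N,\mu_N\in\Lambda$ and a corresponding solution $x_N$ on $[0,1]$, with $\lambda_N/\mu_N\to1$.

Since $x_N$ is bounded, $\zeta(t,x_N(t))$ tends to $-\infty$ as $t\to0^+$ and as $t\to1^-$. At the zero of $S$ it is at least $\log N$. It therefore attains its maximum $\zeta_N\ge\log N$ at some $t_N\in\oo{0,1}$. Let $A_N$, $\ell_N$, $\omega_N$ and $\Phi_N$ be the values of $\br x$, $\ell$, $\omega$ and $\Phi$ at $(t_N,x_N(t_N))$. We rescale by setting
\[
t=t_N+\frac\sigma{\omega_N},\qquad u_N(\sigma)=\frac{x_N(t)}{A_N},\qquad\delta_N=\frac N{A_N},\qquad v_N(\sigma)=\frac{\br{x_N(t)}}{A_N}.
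\]
Thus $0<\delta_N\le1$, $v_N=\sqrt{\delta_N^2+u_N^2}$ and $v_N(0)=1$.

Fix $L>0$, and let $|\sigma|\le L<N$. Below, $o(1)$ denotes quantities which tend to $0$ as $N\to\infty$, uniformly for $|\sigma|\le L$. As $\omega_N\ge N/q(t_N)$, we have $|t-t_N|\le Lq(t_N)/N$. By \eqref{q}, it follows that $t\in\oo{0,1}$ and $|q(t)/q(t_N)-1|\le L/N$. Consequently $S'(t)=(1+o(1))S'(t_N)$, and
\[
S(t)-S(t_N)=o(1),\qquad NS'(t)+\ell_N=(1+o(1))\,\omega_N .
\]
Integrating the last relation from $t_N$ to $t$ gives $NS(t)+t\ell_N=\Phi_N+\sigma+o(1)$. We also have $\ell(x_N(t))=\ell_N+N^{-1}\log v_N$, and $\log\cosh$ is Lipschitz continuous. Hence, at the point $(t,x_N(t))$,
\begin{equation}\label{asympt}
\begin{aligned}
\zeta&=\zeta_N+\log v_N+o(1),\\
\frac\omega{\omega_N}&=1+\frac{\log v_N}{N\omega_N}+o(1),\\
\Phi&=\Phi_N+\sigma+\frac{t\log v_N}N+o(1).
\end{aligned}
\end{equation}
Since $\zeta\le\zeta_N$, the first line gives $v_N\le1+o(1)$. The second then gives $0<\omega/\omega_N\le1+o(1)$.

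The rescaled equation is
\begin{equation}\label{rescaled}
u_N''=-\frac{\lambda_N\,a}{\omega_N^2}\Bigl(u_N+\tfrac12\,\chi(\zeta-3)\,v_N\cos\Phi\Bigr).
\end{equation}
As $0<a\le\omega^2/\mu_N$, we obtain
\begin{equation}\label{dominated}
|u_N''|\le2v_N\le4\quad\text{on $[-L,L]$, for large $N$.}
\end{equation}
So $u_N$ and $u_N''$, and therefore $u_N'$, are uniformly bounded on $[-L,L]$. By the Ascoli--Arzel\`a theorem and a diagonal argument, along a subsequence we have $u_N\to u$ in $\cC^1_{\mathrm{loc}}(\R)$, $\delta_N\to\delta$, and $\Phi_N\to\sigma_0$ modulo $2\pi$. The function $v=\sqrt{\delta^2+u^2}$ satisfies
\begin{equation}\label{v}
v\le1\ \text{ on $\R$,}\qquad v(0)=1 .
\end{equation}

We claim that, for every $\sigma\in\R$,
\[
u_N''(\sigma)\to-u(\sigma)-\tfrac12v(\sigma)\cos(\sigma+\sigma_0).
\]
If $v(\sigma)=0$, this follows from \eqref{dominated}. If $v(\sigma)>0$, then $\log v_N(\sigma)$ is bounded, and \eqref{asympt} yields $\zeta\to+\infty$, $\omega/\omega_N\to1$ and $\cos\Phi\to\cos(\sigma+\sigma_0)$. In particular $\chi(\zeta-3)=1$ and $a=\omega^2/\mu_N$ for large $N$, so the claim follows from \eqref{rescaled}.

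By \eqref{dominated} and dominated convergence, we can pass to the limit in $u_N'(\sigma)=u_N'(0)+\int_0^\sigma u_N''$. Hence $u$ solves \eqref{model} on $\R$, and \eqref{v} contradicts Lemma~\ref{lem-Liouville}.
\end{proof}

\noindent\emph{Step 5. Gluing the blocks.}
Fix $N$ as in Proposition~\ref{prop-no}. Choose $\mu_1,\dots,\mu_n\in\Lambda$ such that each $\lambda\in\Lambda$ is within $1/N$ of one of them. Let $\hat g$ be the function, $n$-periodic in $t$, given by
\[
\hat g(t,x)=g_{N,\mu_j}(t-j+1,x),\quad\text{for $t\in[j-1,j]$ and $j=1,\dots,n$.}
\]
By \eqref{ends}, $\hat g$ equals $\ell(x)^2x/b$ near each point of $\Z\times\R$, so $\hat g\in\cC^\infty(\R^2)$. Any closed interval of length $2n$ contains a copy of each of the $n$ blocks. Hence, for $\lambda\in\Lambda$, the equation $\ddot X+\lambda\hat g(t,X)=0$ has no solution on such an interval.

Finally, let $\kappa=2n/T$ and
\[
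g(t,x)=\kappa^2\,\hat g(\kappa t,x).
\]
This function is $T$-periodic in $t$. By Proposition~\ref{prop-block}, it satisfies $\partial_xg>0$ and \eqref{two-sided}. If $x$ solved \eqref{eq} on a closed interval of length $T$, with $\lambda\in\Lambda$, then $X(t)=x(t/\kappa)$ would solve $\ddot X+\lambda\hat g(t,X)=0$ on a closed interval of length $2n$, which is impossible.\qed

\begin{remark}
Two questions are left open here. At each fixed time our example grows like $x\log^2|x|$, and we do not know whether there is one satisfying a power lower bound $xg(t,x)\ge|x|^{2+\eps}$ for large $|x|$. We also do not know whether Theorem~\ref{thm-mult}(ii) holds when $g$ is merely continuous.\hfill$\lhd$
\end{remark}

\end{document}
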